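\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{{\mathbb P}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\usepackage{sectsty}
\allsectionsfont{\centering\large}

\begin{document}

\title{\large\textbf{Descent of Hyperelliptic Curves via Invariant Vector Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a hyperelliptic curve in characteristic different from $2$, with hyperelliptic involution $\iota$.
Huggins proved that $X$ has a model over its field of moduli, except possibly when $\Aut(X)/\langle\iota\rangle$
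is cyclic of order not divisible by the characteristic. We give a short proof by averaging a vector field on the
projective line and applying Hilbert's Theorem~90. It needs no classification of finite groups, no ramification
formula, and no descent theorem for curves or covers.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic different from $2$, let $F$ be an algebraic closure of $K$, and let $X$ be a
hyperelliptic curve over $F$ with hyperelliptic involution $\iota$. Examples of Shimura~\cite{Shimura} show that
$X$ need not have a model over its field of moduli. (The definition is recalled in Section~2.) Call a finite group
\emph{tamely cyclic} if it is cyclic and its order is not divisible by $\Char(K)$. In Theorem~5.4
of~\cite{Huggins}, Huggins shows that a model exists whenever $G=\Aut(X)/\langle\iota\rangle$ is not tamely cyclic.

Her proof goes through the finite subgroups of $\PGL_2(F)$ and their normalizers in eight cases. In most of them
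she finds a rational point on the canonical model of $X/\Aut(X)$ and applies descent theorems of D\`ebes and
Emsalem~\cite{DE} and of D\`ebes and Douai~\cite{DD}. Artebani and Quispe~\cite{AQ} obtain such a point from a
parity condition on the branch points. The simplest earlier proof of the whole theorem that we know is due to
Bresciani; see Proposition~2 and Theorem~14 of~\cite{Bresciani}. He replaces the classification by the
Riemann--Hurwitz formula, in its tame and wild forms, and the fact that a conic without rational points has no
divisor of odd degree. To get from a rational point to a model of $X$ he uses a version of the D\`ebes--Emsalem
theorem for residual gerbes, together with a separate theorem for finite fields.

In this paper we dispense with both the study of ramification and the descent theorems. We mark three points of
$\PP^1=X/\langle\iota\rangle$, one at a time, without enlarging the field of moduli. When they are moved to
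$0,1,\infty$, the branch set of $X$ becomes Galois stable. Each point comes from Hilbert's Theorem~90 applied to a
$2$-dimensional vector space. The new step is the construction of the first of these spaces from an averaged vector
field (Proposition~\ref{plane}). We never divide by $|G|$, and finite fields need no separate treatment.

Several of the other ingredients are borrowed. Descent by means of a marked point appears in \textsection 5
of~\cite{DE} and, with wild ramification allowed, in the work of Sijsling and Voight~\cite{SV}. The function $u$ in
Lemma~\ref{mark} is in effect a coordinate on a canonical model in the sense of~\cite{DE}. The use of Theorem~90 to
choose a coordinate on $\PP^1$ is standard (compare~\cite{Silverman:dyn}), and our average is a finite Poincar\'e
series. The model we obtain has the form $y^2=f(x)$, a refinement also due to Huggins; see the introduction
of~\cite{LRS}. No result of these papers is used in the proof.

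\section{Fields of Moduli}

In all that follows, $K$ is a field with $\Char(K)\ne2$, $F$ is an algebraic closure of $K$, and
$\Gamma=\Aut(F/K)$. For a curve $X$ over $F$ and $\sigma\in\Gamma$, let ${}^{\sigma}X$ be the curve obtained by
applying $\sigma$ to equations for $X$. The \emph{field of moduli} of $X$ relative to $F/K$ is $F^H$, where
\[H=\{\sigma\in\Gamma\mid {}^{\sigma}X\cong X\}.\]
Replacing $K$ by its perfect closure changes neither $\Gamma$ nor $H$, so from now on we take $F/K$ to be Galois.
Since $X$ has equations over a finite extension of $K$, the subgroup $H$ is open, and hence $H=\Gal(F/F^H)$.

We use Hilbert's Theorem~90 in its linear form, which goes back to Speiser. The proof is the usual one; compare
Lemma~II.5.8.1 of~\cite{Silverman:aec}.

\begin{lem}\label{h90}
Let $\Gamma$ act semilinearly on an $F$-vector space $V$, and suppose that every vector has an open stabilizer.
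Then $V$ has a basis of $\Gamma$-invariant vectors.
\end{lem}

\begin{proof}
Given $v\in V$, choose a finite Galois extension $L/K$ such that $\Gal(F/L)$ fixes $v$, and a basis $(\alpha_i)$ of
$L$ over $K$. The vectors $\sum_{\sigma\in\Gal(L/K)}\sigma(\alpha_i)\,\sigma v$ are invariant. The matrix
$(\sigma(\alpha_i))$ is invertible, so $v$ lies in their span.
\end{proof}

\section{Finite Subgroups of $\PGL_2$ and Their Invariants}

We write $\PP^1=F\cup\{\infty\}$, with coordinate $x$. Let $\Sigma=\PGL_2(F)\rtimes\Gamma$ be the group of
permutations of $\PP^1$ of the form $e=M\circ\sigma$, with $M\in\PGL_2(F)$ and $\sigma\in\Gamma$. We say that $e$
\emph{lies over} $\sigma$. The group $\Sigma$ acts on the field $F(x)$ by
\[eh=\sigma\circ h\circ e^{-1}=h^{\sigma}\circ M^{-1},\]
where $h^\sigma$ is $h$ with $\sigma$ applied to its coefficients.

It therefore acts on rational differentials, by $e(h\,dx)=(eh)\,d(ex)$, and dually on rational vector fields
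$h\,\partial$, where $\partial=d/dx$. These actions are semilinear. They commute with taking divisors and with
passing from a nonzero vector field $\theta=h\,\partial$ to the differential $1/\theta=dx/h$. A vector field is
\emph{regular} if it has no poles, that is, if $h$ is a polynomial of degree at most $2$.

In this section $E$ is any subgroup of $\Sigma$ such that $G=E\cap\PGL_2(F)$ is finite. Note that $G$ is the kernel
of $E\to\Gamma$, so it is normal in $E$. By a \emph{generator} of $F(x)^G$ we mean a function $t$ with
$F(x)^G=F(t)$.

\begin{lem}\label{generator}
For each $Q\in\PP^1$, the field $F(x)^G$ has a generator with polar divisor $\sum_{g\in G}gQ$. The fibers of any
generator are the $G$-orbits in $\PP^1$.
\end{lem}

\begin{proof}
Choose $P\notin GQ$ and a function $h$ with divisor $P-Q$. Then $t=\prod_{g\in G}gh$ is $G$-invariant and has the
stated polar divisor. Hence $[F(x):F(t)]=|G|=[F(x):F(x)^G]$, and $t$ is a generator. Any other generator is a
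fractional linear function of $t$, so it too has $GQ$ as a fiber. This holds for every $Q$.
\end{proof}

\begin{lem}\label{alternative}
If $G$ is not tamely cyclic, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $E$ fixes a point of $\PP^1$;
\item[(b)] the only $G$-invariant regular vector field is $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G$ fixes a nonzero regular vector field. This field has two simple zeros or one double zero, so after
a change of coordinate and a scaling it is $x\,\partial$ or $\partial$.

In the first case $G$ preserves $\{0,\infty\}$. The maps $x\mapsto\alpha/x$ send $x\,\partial$ to
$-x\,\partial$, so $G$ consists of maps $x\mapsto\alpha x$. Then $G$ embeds in $F^*$ and is tamely cyclic, contrary
to hypothesis.

In the second case $G$ fixes $\infty$. The map $x\mapsto\alpha x+\beta$ sends $\partial$ to $\alpha\,\partial$, so
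$G$ consists of translations. Since $G$ is nontrivial, $\infty$ is its only fixed point. As $E$ normalizes $G$, it
fixes $\infty$.
\end{proof}

\begin{prop}\label{plane}
Suppose that (a) or (b) holds. Then there are a generator $t$ of $F(x)^G$ and a nonzero $G$-invariant function or
differential $\omega$ such that the plane $F\omega+Ft\omega$ is stable under $E$.
\end{prop}

\begin{proof}
In case (a), let $Q$ be a point fixed by $E$. In case (b), let $Q\in F$ be a point with trivial stabilizer in $G$;
only finitely many points fail this condition. Let $t$ be a generator with polar divisor $\Delta=\sum_{g\in G}gQ$.

Let $e\in E$. Since $e$ normalizes $G$, the function $et$ is again a generator, so
\[et=\frac{at+b}{ct+d}\]
with $a,b,c,d\in F$ and $ad-bc\ne0$. The polar divisor of $et$ is $e\Delta$. Therefore, whether or not $c=0$,
\begin{equation}\label{divisor}
\dv(ct+d)=e\Delta-\Delta.
\end{equation}
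In case (a) we have $e\Delta=\Delta$, so $ct+d$ is constant and we can take $\omega=1$.

In case (b), consider the $G$-invariant vector field
\[\theta=\sum_{g\in G}g\left(\frac{1}{x-Q}\,\partial\right).\]
The term indexed by $g$ has a simple pole at $gQ$ and no other pole. The points $gQ$ are distinct, so $\theta$ is
nonzero and has polar divisor $\Delta$.

Every $G$-invariant vector field $\eta$ with poles bounded by $\Delta$ is a constant multiple of $\theta$. Indeed,
$\eta-\lambda\theta$ has no pole at $Q$ for a suitable $\lambda\in F$. By invariance it has no pole on $GQ$, so it
is regular, and it vanishes by (b).

Now $e\theta$ is $G$-invariant and has polar divisor $e\Delta$. By~\eqref{divisor}, the previous paragraph applies
to $\eta=(ct+d)\,e\theta$. Thus $(ct+d)\,e\theta=\lambda\theta$ for some $\lambda\in F^*$. For $\omega=1/\theta$
this gives
\[e\omega=\lambda^{-1}(ct+d)\,\omega,\qquad e(t\omega)=\lambda^{-1}(at+b)\,\omega.\qedhere\]
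\end{proof}

\section{Isomorphisms of Hyperelliptic Curves}

For a finite set $D\subset\PP^1$ of even cardinality at least $6$, let $X_D$ be the smooth projective curve with
equation
\[y^2=\prod_{P\in D,\ P\ne\infty}(x-P).\]
The map $x\colon X_D\to\PP^1$ is a double cover with branch set $D$, and ${}^{\sigma}X_D=X_{\sigma D}$ for
$\sigma\in\Gamma$. Every hyperelliptic curve over $F$ is isomorphic to some $X_D$. We recall the classical
description of isomorphisms.

\begin{prop}\label{isom}
We have $X_D\cong X_{D'}$ if and only if $MD=D'$ for some $M\in\PGL_2(F)$. The group
$\Aut(X_D)/\langle\iota\rangle$ is isomorphic to the stabilizer of $D$ in $\PGL_2(F)$, which is finite.
\end{prop}

\begin{proof}
A curve of genus at least $2$ has, up to $\PGL_2(F)$, at most one map of degree $2$ to $\PP^1$
(Proposition~IV.5.3 of~\cite{Hartshorne}). So each isomorphism $X_D\to X_{D'}$ covers a unique $M$, and $MD=D'$.
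Conversely, a double cover of $\PP^1$ is determined by its branch set, because a rational function with even order
at every point is a square. So each $M$ with $MD=D'$ has exactly two lifts, which differ by $\iota$. The stabilizer
of $D$ is finite because $|D|\ge3$.
\end{proof}

\section{The Main Result}

Let $X=X_D$, and let $E$ be the stabilizer of the set $D$ in $\Sigma$. By Proposition~\ref{isom}, the map
$E\to\Gamma$ has image $H$ and finite kernel $G\cong\Aut(X)/\langle\iota\rangle$. For a finite set
$T\subset\PP^1$, let $E_T$ and $G_T$ be the subgroups of $E$ and $G$ that fix every point of $T$. Call $T$
\emph{good} if $E_T\to\Gamma$ is surjective.

\begin{lem}\label{mark}
Suppose that $G$ is not tamely cyclic. If $T$ is good and $|T|\le2$, then $T\cup\{P\}$ is good for some
$P\notin T$.
\end{lem}

\begin{proof}
Proposition~\ref{plane} applies to the group $E_T$. This follows from Lemma~\ref{alternative} if $T$ is empty, and
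otherwise $E_T$ satisfies (a). Let $V=F\omega+Ft\omega$ be the resulting plane.

Since $G_T$ acts trivially on $V$, we get a semilinear action of $E_T/G_T=\Gamma$ on $V$. Each $v\in V$ has an open
stabilizer: if $\sigma\in\Gamma$ fixes the points of $D\cup T$ and the coefficients of $v$, then $\sigma$ itself
belongs to $E_T$ and fixes $v$. By Lemma~\ref{h90}, $V$ has an $E_T$-invariant basis $v_1,v_2$.

The ratio $u=v_1/v_2$ is a nonconstant fractional linear function of $t$, so its fibers are the $G_T$-orbits by
Lemma~\ref{generator}. It is $E_T$-invariant, which means that
\[u\circ e=\sigma\circ u\qquad\text{whenever $e\in E_T$ lies over $\sigma$.}\]
Choose $z\in\{0,1,\infty\}$ outside $u(T)$, and a point $P$ with $u(P)=z$. Then $P\notin T$. Given
$\sigma\in\Gamma$, take $e\in E_T$ over $\sigma$. We have $u(eP)=\sigma(z)=z=u(P)$, so $eP=gP$ for some
$g\in G_T$. The element $g^{-1}e$ belongs to $E_{T\cup\{P\}}$ and lies over $\sigma$.
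\end{proof}

\begin{thm}[Huggins]\label{main}
Let $F$ be an algebraic closure of a field $K$ with $\Char(K)\ne2$, and let $X$ be a hyperelliptic curve over $F$.
If $\Aut(X)/\langle\iota\rangle$ is noncyclic, or is cyclic of order divisible by $\Char(K)$, then $X$ has a model
$y^2=f(x)$ over its field of moduli relative to $F/K$.
\end{thm}

\begin{proof}
Write $X=X_D$. By Section~2 we may replace $K$ by the field of moduli, so that $H=\Gamma$ and the empty set is
good. Three applications of Lemma~\ref{mark} give a good set $T$ with three elements. Choose $N\in\PGL_2(F)$ with
$NT=\{0,1,\infty\}$.

Let $\sigma\in\Gamma$, take $e\in E_T$ over $\sigma$, and write $NeN^{-1}=M\circ\sigma$. Both $NeN^{-1}$ and
$\sigma$ fix $0$, $1$ and $\infty$, so $M$ is the identity. Hence $\sigma(ND)=NeD=ND$. It follows that
\[f(x)=\prod_{P\in ND,\ P\ne\infty}(x-P)\]
lies in $K[x]$, and $y^2=f(x)$ is an equation for $X_{ND}\cong X$.
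\end{proof}

\begin{rem}
For imperfect $K$, the proof also works when $F$ is the separable closure of $K$, so that no inseparable extension
is needed. (Bresciani's theorem likewise allows imperfect fields.) In that case $F$ is infinite and splits all
separable polynomials and all quadratic polynomials. So conics have $F$-points, the branch points of $X$ are
$F$-rational, and Sections~3 and~4 remain valid with divisors taken over $\overline F$. It remains to see that the
point $P$ in Lemma~\ref{mark} is $F$-rational. By Lemma~\ref{generator} over $\overline F$, the fiber $u^{-1}(z)$ is
one $G_T$-orbit. If the orbit is free, it has $\deg u$ distinct points, so its equation is separable. Otherwise $P$
is fixed by a nontrivial element of $\PGL_2(F)$, so it is $\infty$ or satisfies an equation of degree at most $2$
over $F$.
\end{rem}

We close by illustrating Proposition~\ref{plane} for $G=\{x\mapsto\pm x^{\pm1}\}$, the longest case
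in~\cite{Huggins}. Put $s=x^2+x^{-2}$ and $\nu=x\,dx/(x^4-1)$. We may take $t=1/(s-s(Q))$. The vector field $t/\nu$
is $G$-invariant with polar divisor $\Delta$, so it is a constant multiple of $\theta$. The plane is therefore
spanned by $s\nu$ and $\nu$. The substitutions $x\mapsto\sqrt{-1}\,x$ and $x\mapsto(x+1)/(x-1)$ send $(s\nu,\nu)$ to
\[(s\nu,\,-\nu)\qquad\text{and}\qquad-\tfrac14\bigl((2s+12)\nu,\;(s-2)\nu\bigr).\]
Thus the group of order $6$ generated by $s\mapsto-s$ and $s\mapsto(2s+12)/(s-2)$, whose subgroups are examined one
by one in~\cite{Huggins}, lifts to a group of linear maps of this plane.

\end{document}
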